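\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Sy}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} #2\par\smallskip\noindent\ignorespaces}

\title{Hardy spaces and Riesz transforms on forms of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

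\begin{document}

\begin{abstract}
On a manifold with doubling measure, and in every degree $k$, we prove that the Riesz transform $d\Delta_k^{-1/2}$ is bounded on $L^p$ for $p\in(2,p_0)$ if and only if $H^p=L^p$ for exact $(k+1)$-forms and $p\in(2,p_0)$, provided that $H^p=L^p$ for coexact $k$-forms and a single $p>2$. The case $k=0$ contains a theorem of Devyver. The proviso follows from a Nash inequality which is stable under quasi-isometry, and for $k=1$ it cannot be replaced by the scaled Poincar\'e inequalities. Under doubling alone, we characterize the equality $H^p=L^p$ for forms of all degrees.
\end{abstract}

\maketitle

\section{Introduction}

This article compares two questions about differential forms on a complete Riemannian manifold $M$: the $L^p$ boundedness of the Riesz transforms, and the identification of the Hardy spaces. Let $D=d+d^\star$ and $\Delta=D^2$, and let $\Delta_k$ be the restriction of $\Delta$ to $k$-forms. When the measure is doubling, Auscher, McIntosh and Russ \cite{AMR} constructed Hardy spaces $H^p$ of forms on which $D\Delta^{-1/2}$ is bounded for every $p$. Their work leads to the following question.

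\begin{Prob}
For which manifolds, degrees and exponents does $H^p$ coincide with $L^p$?
\end{Prob}

For $p>2$, equality for exact $(k+1)$-forms forces $d\Delta_k^{-1/2}$ to be bounded on $L^p$. Devyver \cite{De}, building on \cite{ACDH}, proved the converse for $k=0$: under the scaled Poincar\'e inequalities, $H^p=L^p$ for exact $1$-forms and all $p\in(2,p_0)$ if and only if $d\Delta_0^{-1/2}$ is bounded on $L^p$ for all $p\in(2,p_0)$. A Gaussian upper bound for the heat kernel is in fact enough, because it gives $H^p=L^p$ for functions and \emph{every} $p\in(1,\infty)$; see \cite[Theorem 8.5]{AMR} and \cite{DR}. The latter paper also treats exact $1$-forms under quadratic curvature decay.

For $k\geq1$ this reasoning is not available. The heat semigroup on forms need not be bounded on $L^p$, and the Hardy space on which the Riesz transform acts is as unknown as the one into which it maps. The identifications in higher degree that we know of either assume Gaussian bounds on forms \cite{AMR,AMM}, or take place in $\R^n$, where potentials obey Sobolev inequalities in every $L^p$ \cite{FMP,MM}. The recent results \cite{CJLL,CDLY} on the Riesz transform of functions use the Markov property, which forms lack. We show that the equivalence nevertheless holds in every degree.

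\begin{Thm}[Main result]\label{main}
Let $M$ be a connected, complete, non-compact Riemannian manifold with doubling measure, and let $0\leq k<\dim M$. Assume that $H^{p_1}=L^{p_1}$ for coexact $k$-forms, for some $p_1>2$. Then, for every $2<p_0\leq\infty$, the following are equivalent:
\begin{enumerate}
\item For every $p\in(2,p_0)$, $H^p=L^p$ for exact $(k+1)$-forms.
\item For every $p\in(2,p_0)$, $d\Delta_k^{-1/2}$ is bounded on $L^p$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Corollary \ref{main2} is the precise statement. The point is that $p_1$ may be arbitrarily close to $2$, whatever the value of $p_0$. For $k=0$ the hypothesis is equivalent to the Gaussian upper bound, so Devyver's equivalence is included; the new cases are $k\geq1$. The hypothesis holds for $k=1$ if the metric is uniformly equivalent to one with non-negative Ricci curvature, and for all $k$ if it is uniformly equivalent to one with non-negative curvature operator. The Poincar\'e inequalities for functions cannot replace it: on the Heisenberg group, with $k=1$, (2) is true and (1) is false.
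\end{Rem}

When all degrees are taken together, only doubling has to be assumed.

\begin{Thm}\label{alldeg}
Let $M$ be a connected, complete, non-compact Riemannian manifold with doubling measure.
\begin{enumerate}
\item[(a)] The set of $p\in(2,\infty)$ for which $H^p$ is the $L^p$ closure of $\mathcal R(D)\cap L^p$ is either empty, or differs by at most one point from the set of $p\in(2,\infty)$ for which $D\Delta^{-1/2}$ is bounded on $L^p$.
\item[(b)] Let $1<p<\infty$, $p\neq2$. Then $H^p$ is the whole space $L^p(\Lambda T^\star M)$ if and only if $D\Delta^{-1/2}$ is bounded on $L^p$ and the Nash inequality \eqref{Nk} below holds in each degree.
\end{enumerate}
\end{Thm}

Like the theorem of \cite{De}, Theorem \ref{main} concerns an open interval of exponents. We do not settle the following questions.

\begin{Prob}
Does Theorem \ref{main} hold for each single exponent $p$? Can its hypothesis be placed on exact $(k+1)$-forms instead?
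\end{Prob}

Theorem \ref{nash}(c) and Corollary \ref{dich}(a) are results in these two directions, for Riesz transforms that are bounded on both sides of $2$.

The proof has two parts. First, we derive $L^2$--$L^p$ estimates for the heat semigroup from the boundedness of the Riesz transform. In $\R^n$ this is done with the Sobolev embedding \cite{Au}. We use instead a quantitative form of the \emph{anti-locality} of $\Delta^{1/2}$: if $\Delta^{1/2}u$ is supported in a ball and $u$ is small outside a larger ball, then $u$ has little mass at low frequencies. The use of waves and analytic continuation for this purpose comes from Masuda \cite{Ma}. Second, we combine all scales, by an inequality of Cotlar type and a stopping time argument in the tradition of Burkholder and Gundy \cite{BG} and Fefferman and Stein \cite{FS}.

Section 2 collects the definitions and some elementary estimates. Section 3 states the results precisely. Sections 4 and 5 contain the two parts of the proof, and Section 6 deals with the Nash inequality. Gehring's lemma and the Heisenberg group are left to the Appendix.

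\section{Preliminaries}

\subsection{Notations and definitions}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of dimension $n$, with distance $\varrho$. We write $|E|$ for the measure of a set, $\fint_E$ for the mean value over it, $V(x,r)=V_r(x)=|B(x,r)|$, and $p'=p/(p-1)$. We always assume
\begin{equation}\label{D}\tag{D}
V(x,2r)\leq CV(x,r),\qquad x\in M,\ r>0.
\end{equation}
Then (see \cite[Chapter 15]{Gr}) there are an integer $\kappa\geq1$ and $\kappa_0\in(0,\kappa]$ such that, for $r\leq t$,
\begin{equation}\label{vol}
\Big(\frac tr\Big)^{\kappa_0}\lesssim\frac{V(x,t)}{V(x,r)}\lesssim\Big(\frac tr\Big)^{\kappa},\qquad
V(x,r)\lesssim\Big(1+\frac{\varrho(x,y)}r\Big)^\kappa V(y,r).
\end{equation}
In particular $|M|=\infty$. We denote by $\M$ the uncentered Hardy--Littlewood maximal operator, and put $\M_qf=(\M|f|^q)^{1/q}$.

Forms are complex valued. We abbreviate $\Lambda^kT^\star M$ to $\Lambda^k$, and $\pi_k$ is the pointwise projection onto $\Lambda^k$. The operator $D$ is self-adjoint, and its even functions commute with $\pi_k$. The Riesz transform is
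$$R=D\Delta^{-1/2}=\sgn(D),$$
with $R=0$ on $\ker D$. On $k$-forms, $d\Delta_k^{-1/2}=\pi_{k+1}R$ and $d^\star\Delta_k^{-1/2}=\pi_{k-1}R$. An operator on $L^2$ is called bounded on $L^p$ if the corresponding inequality holds on $L^2\cap L^p$.

The \emph{Nash inequality in degree $k$} is
\begin{equation}\label{Nk}\tag{$N_k$}
\|\omega\|_2\leq C\big(r\|D\omega\|_2+\|V_r^{-1/2}\omega\|_1\big),\qquad r>0,\ \omega\in C_0^\infty(\Lambda^k).
\end{equation}
By cutting off and smoothing, it extends to all $k$-forms in the domain of $D$. By \cite[Theorem 1.2.1]{BCS}, $(N_0)$ is equivalent to the Gaussian upper bound for the heat kernel on functions. Hence it follows from the scaled Poincar\'e inequalities \cite{SC}.

An operator $K$ has \emph{propagation at most $t$} if $\one_EK\one_F=0$ whenever $\varrho(E,F)>t$. The operator $e^{i\tau D}$ has propagation at most $|\tau|$ \cite{Ch}. So $\phi(tD)$ has propagation at most $at$ if $\hat\phi$ is supported in $[-a,a]$. We fix
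$$N=3\kappa,\qquad A=4\kappa,$$
and a real even Schwartz function $\varphi$ with $\int_0^\infty\varphi=1$, such that $\hat\varphi$ is non-negative and supported in $[-\frac18,\frac18]$. Thus $\varphi>0$ on $[-1,1]$. Put
$$\psi(z)=c\,z^{10\kappa+1}\varphi(z)^2,\qquad\Phi(z)=\int_{|z|}^\infty\psi(s)^2\frac{ds}s,$$
where $c>0$ is chosen so that $\Phi(0)=1$. Then $\Phi$ is a positive even Schwartz function, and
\begin{equation}\label{Phi}
\Phi(tD)=I-\int_0^t\psi(sD)^2\frac{ds}s.
\end{equation}
The operators $\varphi(tD)$, $\psi(tD)$, $\Phi(tD)$ have propagation at most $t/8$, $t/4$, $t/2$.

For $E\subset M$ let $w_{E,t}=(1+\varrho(\cdot,E)/t)^{-A}$. We write $w_{x,t}$ when $E=\{x\}$, and
$$\|f\|_{x,t}=V(x,t)^{-1/2}\|w_{x,t}f\|_2.$$
By \eqref{vol},
\begin{equation}\label{move}
\Big(\fint_{B(x,4t)}|f|^2\Big)^{1/2}\lesssim\|f\|_{x,t},\qquad
\|f\|_{z,t}\lesssim\Big(1+\frac{\varrho(x,z)}t\Big)^{5\kappa}\|f\|_{x,t}.
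\end{equation}

\begin{Lem}\label{weight}
If $\phi\in C^{A+2}(\R)$ and its derivatives of order at most $A+2$ are integrable, then $\|w_{E,t}\phi(tD)f\|_2\leq C_\phi\|w_{E,t}f\|_2$.
\end{Lem}

\begin{proof}
Cut $M$ into shells of width $(1+|\tau|)t$ around $E$. The operator $e^{i\tau tD}$ only couples neighbouring shells, and on three consecutive shells $w_{E,t}$ varies by a factor $O((1+|\tau|)^A)$. Hence $\|w_{E,t}e^{i\tau tD}f\|_2\lesssim(1+|\tau|)^A\|w_{E,t}f\|_2$. Now use Fourier inversion and $|\hat\phi(\tau)|\lesssim(1+|\tau|)^{-A-2}$.
\end{proof}

\begin{Lem}\label{sum}
Let $1<q\leq2$, and let $K$ be bounded on $L^2$, with propagation at most $t$. Assume that $\|K\omega\|_2\leq Q|B|^{\frac12-\frac1q}\|\omega\|_q$ whenever $\omega$ is supported in a ball $B$ of radius $t$. Then, for all $\omega\in L^2$,
$$\|K\omega\|_{x,t}\lesssim Q\,\M_q\omega(x),\qquad\|K\omega\|_2\lesssim Q\,\|V_t^{\frac12-\frac1q}\omega\|_q.$$
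\end{Lem}

\begin{proof}
Take a maximal $t$-separated set $(x_i)$ and split $\omega$ into disjointly supported pieces $\omega_i$, carried by the balls $B_i=B(x_i,t)$. The supports of the $K\omega_i$ have bounded overlap, and $\ell^q\subset\ell^2$; this gives the second inequality. For the first, put $a_i=1+\varrho(x,x_i)/t$. Then $\fint_{B_i}|\omega|^q\lesssim a_i^\kappa\M_q\omega(x)^q$, so
$$\|K\omega\|_{x,t}^2\lesssim Q^2\M_q\omega(x)^2\sum_ia_i^{2\kappa-2A}\frac{|B_i|}{V(x,t)}\lesssim Q^2\M_q\omega(x)^2.\qedhere$$
\end{proof}

Let $P_r=\one_{[0,1/r]}(|D|)$. Given $1<q\leq2$ and $\eta\geq0$, we put, for $\omega$ supported in a ball $B$,
$$[\omega]_B=|B|^{\frac12-\frac1q}\|\omega\|_q+\eta\|\omega\|_2.$$

\begin{Lem}\label{cover}
The following hold with constants independent of $\eta$.
\begin{enumerate}
\item[(i)] If $\omega$ is supported in a ball $B$ of radius $r$ and $s\leq r$, then $\omega$ is a finite sum of forms $\omega_i=\one_{E_i}\omega$, supported in balls $B_i$ of radius $s$, with $\sum_i[\omega_i]_{B_i}\lesssim(r/s)^{2\kappa}[\omega]_B$.
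\item[(ii)] Let $T$ be bounded on $L^2$. If $\|P_rT\omega\|_2\leq Q[\omega]_B$ for all $r>0$ and all $\omega$ supported in a ball $B$ of radius $r$, then $\|(1+r|D|)^{-N}T\omega\|_2\lesssim Q[\omega]_B$ for the same $\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
The ball $B$ is covered by $O((r/s)^\kappa)$ balls of radius $s$ centered in $B$, each of measure $\gtrsim(s/r)^\kappa|B|$. This gives (i). For (ii), note that $(1+r\xi)^{-N}\lesssim\sum_{j\geq0}2^{-jN}\one_{[0,2^j/r]}(\xi)$ for $\xi\geq0$, apply (i) with $s=2^{-j}r$, and use $N>2\kappa$.
\end{proof}

\subsection{Tent spaces}

For a family $F=(F_t)_{t>0}$ of forms and $\alpha>0$, let
$$\A_\alpha F(x)=\Big(\int_0^\infty\int_{B(x,\alpha t)}|F_t(y)|^2\frac{dy}{V(x,t)}\frac{dt}t\Big)^{1/2},\qquad\A=\A_1,$$
and $\|F\|_{T^{2,p}}=\|\A F\|_p$. For $1<p<\infty$, changing $\alpha$ gives an equivalent norm \cite{CMS,AMR}. By Fubini's theorem, $\|F\|_{T^{2,2}}^2\simeq\int_0^\infty\|F_t\|_2^2\frac{dt}t$. For $p\geq2$, Minkowski's inequality in $L^{p/2}$ gives
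\begin{equation}\label{mink}
\|F\|_{T^{2,p}}^2\lesssim\int_0^\infty\|V_t^{\frac1p-\frac12}F_t\|_2^2\frac{dt}t.
\end{equation}

\subsection{Hardy spaces}

Let $H^2$ be the closure in $L^2$ of the range $\mathcal R(D)$, and let $H^2_k=H^2_{k,d}\oplus H^2_{k,d^\star}$ be its part of degree $k$, split into exact and coexact forms. The operator $R$ is unitary on $H^2$ and exchanges $H^2_{k,d^\star}$ and $H^2_{k+1,d}$. The function $\psi_0(z)=z^{2\kappa}(1+z^2)^{-2\kappa}$ is admissible in the sense of \cite{AMR} for every $p$. For $u\in L^2$ we put
$$\|u\|_{H^p}=\|(\psi_0(tD)u)_{t>0}\|_{T^{2,p}}\in[0,\infty].$$
This vanishes on $\ker D$. The spaces $H^p$, $H^p_k$, $H^p_{k,d}$, $H^p_{k,d^\star}$ are the completions of the subspaces of $H^2$, $H^2_k$, $H^2_{k,d}$, $H^2_{k,d^\star}$ on which it is finite. For $F\in T^{2,2}$ write $\Sy_\phi F=\int_0^\infty\phi(tD)F_t\frac{dt}t$. We use the following results of \cite[Sections 4 and 5, and Corollary 6.3]{AMR}; see also \cite{AMM}. Here $1<p<\infty$.
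\begin{enumerate}
\item[(H1)] $\|Ru\|_{H^p}\simeq\|u\|_{H^p}$ for $u\in L^2$.
\item[(H2)] If $p\geq2$, then $\|u\|_{H^p}\lesssim\|u\|_p$ for $u\in L^2$. If $p\leq2$, then $\|u\|_p\lesssim\|u\|_{H^p}$ for $u\in H^2$.
\item[(H3)] $\|\Sy_{\psi_0}F\|_{H^p}\lesssim\|F\|_{T^{2,p}}$ for $F\in T^{2,2}$.
\end{enumerate}
Since $\psi_0$ is even, $\pi_k$ is contractive on $H^p$. By (H1), the Hodge projections $\pi_kR\pi_{k\pm1}R$ on $k$-forms are then bounded on $H^p$. The spectral theorem and H\"older's inequality give
\begin{equation}\label{pair}
|\langle u,v\rangle|\lesssim\|u\|_{H^p}\|v\|_{H^{p'}},\qquad u\in H^2,\ v\in L^2.
\end{equation}
The quotient $\phi=\psi/\psi_0$ is a Schwartz function and $\phi(tD)$ has propagation at most $t/4$. Hence $\A(\phi(tD)F_t)\lesssim\A_2F$, and (H3) holds for $\Sy_\psi$ too. Since $u=\Sy_\psi(\psi(tD)u)$ on $H^2$, we obtain
\begin{equation}\label{synth}
\|\Sy_\psi F\|_{H^p}\lesssim\|F\|_{T^{2,p}},\qquad\|u\|_{H^p}\lesssim\|(\psi(tD)u)_{t>0}\|_{T^{2,p}}\quad(u\in H^2).
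\end{equation}

\begin{Def}
Let $\V$ be a closed subspace of $L^2$. We say that \emph{$H^p=L^p$ on $\V$} if $\|u\|_p\simeq\|u\|_{H^p}$ for all $u\in\V$, infinite values being allowed.
\end{Def}

For $\V=H^2_{k,d}$ this is the equality $H^p_{k,d}=\overline{\mathcal R(d)\cap L^p}^{L^p}$ of \cite{De}, in the sense made precise in \cite{DR}. The cases $H^2_{k,d^\star}$ and $H^2$ are analogous. For $\V=L^2(\Lambda^k)$ it says that there is no non-zero $L^2$ harmonic $k$-form and that $H^p_k=L^p(\Lambda^k)$; this is the meaning of ``the whole space'' in Theorem \ref{alldeg}(b).

\section{Our results}

We fix $k$ and treat three cases at once, according to the following table.
$$\begin{array}{c|c|c|c}
\V&\E&\W&T^\star\\ \hline
H^2_{k,d^\star}&\Lambda^{k+1}&H^2_{k+1,d}&d\Delta_k^{-1/2}\\
H^2_{k,d}&\Lambda^{k-1}&H^2_{k-1,d^\star}&d^\star\Delta_k^{-1/2}\\
H^2_k&\Lambda^{k+1}\oplus\Lambda^{k-1}&H^2_{k+1,d}\oplus H^2_{k-1,d^\star}&D\Delta_k^{-1/2}
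\end{array}$$
In each case $T=\pi_kR$ maps $L^2(\E)$ onto $\V$, and its adjoint $T^\star$ maps $L^2(\Lambda^k)$ onto $\W=R\V$. Even functions of $D$ preserve $\V$. If $\phi$ is odd, then $\phi(D)$ maps $\V$ into $L^2(\E)$, and $\pi_k\phi(D)$ maps $L^2(\E)$ into $\V$. Our hypothesis is:
\begin{equation}\label{I}\tag{I}
\text{there is }p_1\in(2,\infty)\text{ such that }H^{p_1}=L^{p_1}\text{ on }\V.
\end{equation}
The first result is an estimate at each fixed scale.

\begin{Thm}\label{single}
Assume \eqref{D} and \eqref{I}, and let $T$ be bounded on $L^q$ for some $1<q<2$. Then, for every ball $B$ of radius $r$ and every $\omega\in L^2(\E)$ supported in $B$,
$$\|(1+r|D|)^{-N}T\omega\|_2\leq C|B|^{\frac12-\frac1q}\|\omega\|_q.$$
\end{Thm}

By duality, in the first case of the table, boundedness of $d\Delta_k^{-1/2}$ on $L^p$ with $p>2$ yields the gradient estimate
$$\|r\,de^{-r^2\Delta_k}f\|_{L^p(B)}\leq C|B|^{\frac1p-\frac12}\|f\|_2.$$
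For functions, such gradient estimates are the easy direction in \cite{ACDH} and \cite{De}, because $e^{-t\Delta_0}$ is analytic on every $L^p$, $1<p<\infty$. The second result puts the scales together.

\begin{Thm}\label{Hardy}
Under the assumptions of Theorem \ref{single}, for every $s\in(q,2)$,
$$\|T\omega\|_{H^s}\leq C\|\omega\|_s,\qquad\omega\in L^2(\E).$$
\end{Thm}

\begin{Cor}[= Main result]\label{main2}
Assume \eqref{D} and \eqref{I}, and let $2<p_0\leq\infty$. The following are equivalent:
\begin{enumerate}
\item For every $p\in(2,p_0)$, $H^p=L^p$ on $\W$.
\item For every $p\in(2,p_0)$, $T^\star$ is bounded on $L^p$.
\end{enumerate}
When they hold, $\|T^\star u\|_p\simeq\|u\|_{H^p}$ for $u\in\V$ and $p\in(2,p_0)$.
\end{Cor}

\begin{proof}
If $H^p=L^p$ on $\W$, then by (H1) and (H2),
$$\|T^\star u\|_p\lesssim\|T^\star u\|_{H^p}\lesssim\|u\|_{H^p}\lesssim\|u\|_p.$$
This implication does not use \eqref{I}. Conversely, assume (2) and fix $p\in(2,p_0)$. Then $T$ is bounded on $L^q$ for some $q\in(1,p')$. Let $\alpha\in\W$ and $\omega\in C_0^\infty(\E)$. Since $R^2\alpha=\alpha$ and $R\alpha$ has degree $k$, \eqref{pair}, (H1) and Theorem \ref{Hardy} give
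$$|\langle\alpha,\omega\rangle|=|\langle R\alpha,T\omega\rangle|\lesssim\|\alpha\|_{H^p}\|T\omega\|_{H^{p'}}\lesssim\|\alpha\|_{H^p}\|\omega\|_{p'}.$$
Hence $\|\alpha\|_p\lesssim\|\alpha\|_{H^p}$, and the reverse inequality is (H2). The last assertion follows from (1) and (H1), since $T^\star=R$ on $\V$.
\end{proof}

\begin{Cor}\label{dich}
Assume only \eqref{D}, and let $2<p_0\leq\infty$.
\begin{enumerate}
\item[(a)] If $d\Delta_k^{-1/2}$ is bounded on $L^p$ for every $p\in(p_0',p_0)$, then $H^p=L^p$ on $H^2_{k+1,d}$ either for every $p\in(2,p_0)$ or for no $p\in(2,\infty)$.
\item[(b)] $H^p=L^p$ on $H^2$ for every $p\in(2,p_0)$ if and only if this holds for some $p\in(2,\infty)$ and $R$ is bounded on $L^p$ for every $p\in(2,p_0)$.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) The adjoint $d^\star\Delta_{k+1}^{-1/2}$ is bounded on $L^p$ for $p\in(2,p_0)$. Suppose that equality holds on $H^2_{k+1,d}$ for one exponent larger than $2$. The second case of Corollary \ref{main2}, in degree $k+1$, gives equality on $H^2_{k,d^\star}$ for all $p\in(2,p_0)$. The first case, in degree $k$, then applies.

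(b) The projections onto $H^2_{k,d}$ and $H^2_{k,d^\star}$ are bounded on $H^p$. So equality on $H^2$ amounts to equality on all these subspaces. Apply the first two cases of Corollary \ref{main2} in every degree.
\end{proof}

Part (b) gives Theorem \ref{alldeg}(a), since the exponents for which $R$ is bounded form an interval, and contain those $p>2$ for which $H^p=L^p$ on $H^2$. The next result provides a way to verify \eqref{I}. Two metrics $g,\tilde g$ on $M$ are called quasi-isometric if $C^{-1}g\leq\tilde g\leq Cg$.

\begin{Thm}\label{nash}
Assume \eqref{D}, and let $0\leq k\leq n$.
\begin{enumerate}
\item[(a)] \eqref{Nk} holds if and only if $H^p=L^p$ on $L^2(\Lambda^k)$ for some $p\neq2$. In this case, the exponents $p\in(1,\infty)$ with this property form an open interval $(p_*',p_*)$, with $2<p_*\leq\infty$. In particular, \eqref{Nk} implies \eqref{I}.
\item[(b)] \eqref{Nk} is invariant under quasi-isometry.
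\item[(c)] Let $2<p<\infty$. Then $H^p=L^p$ on each of $L^2(\Lambda^k)$, $H^2_{k+1,d}$ and $H^2_{k-1,d^\star}$ if and only if \eqref{Nk} holds and $D\Delta_k^{-1/2}$ is bounded on $L^p$ and on $L^{p'}$.
\end{enumerate}
\end{Thm}

Since $R$ is self-adjoint, (a) and (c) give Theorem \ref{alldeg}(b).

\begin{Rem}
If $(N_0)$ holds and the curvature term in the Weitzenb\"ock formula for $k$-forms is non-negative, then $\|d|\omega|\|_2\leq\|\nabla\omega\|_2\leq\|D\omega\|_2$, and \eqref{Nk} follows. Together with (b), this gives the examples mentioned in the introduction.

For $k=0$ we have $H^2_{0,d^\star}=L^2(M)$, so \eqref{I} is equivalent to $(N_0)$. It is then also a necessary condition. Indeed, $d\Delta_0^{-1/2}$ is bounded on $L^{p'}$ for $p>2$ on every complete non-compact manifold \cite{CJLL}. So equality on $H^2_{1,d}$ gives $\|f\|_p\lesssim\|Rf\|_p\lesssim\|f\|_{H^p}$ for $f\in L^2(M)$.
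\end{Rem}

Finally, the second alternative in Corollary \ref{dich}(a) does occur.

\begin{Pro}\label{heis}
The three-dimensional Heisenberg group, with its standard left-invariant Riemannian metric, satisfies \eqref{D} and the scaled Poincar\'e inequalities, and $R$ is bounded on $L^p$ for all $1<p<\infty$. However, $H^p=L^p$ on $H^2_{2,d}$ holds for no $p\in(2,\infty)$.
\end{Pro}

\section{Proof of Theorem \ref{single}}

The theorem rests on the following quantitative anti-locality property, in which no $L^q$ bound on $T$ is assumed.

\begin{Pro}\label{anti}
Assume \eqref{I}, and let $1<q<2$. There is $c_0\in(0,1)$, and for every $\eps>0$ there is $C_\eps$, with the following property. If $\omega\in L^2(\E)$ is supported in a ball $B$ of radius $r$ and $u=T\omega$, then
$$\|P_{r/c_0}u\|_2\leq\eps\|(1+r|D|)^{-N}u\|_2+C_\eps|B|^{\frac12-\frac1q}\|u\|_q.$$
\end{Pro}

\begin{proof}[Proof of Theorem \ref{single}]
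Fix $\eta>0$. Let $Q_\eta$ be the best constant in $\|P_rT\omega\|_2\leq Q_\eta[\omega]_B$, where $B$ is any ball, $r$ is its radius, and $\omega$ is supported in $B$. It is finite, since $Q_\eta\leq1/\eta$.

Split such an $\omega$ by Lemma \ref{cover}(i), with $s=c_0r$. Proposition \ref{anti} on $B_i$, Lemma \ref{cover}(ii) and the $L^q$ bound on $T$ give
$$\|P_rT\omega_i\|_2\leq(C\eps Q_\eta+C_\eps')[\omega_i]_{B_i}.$$
Summing over $i$, we find $Q_\eta\leq C'\eps Q_\eta+C''_\eps$, where $C'$ depends neither on $\eps$ nor on $\eta$, and $C''_\eps$ does not depend on $\eta$. Choosing $\eps=1/(2C')$ bounds $Q_\eta$ uniformly. Apply Lemma \ref{cover}(ii) once more and let $\eta\to0$.
\end{proof}

To prove the proposition, we turn \eqref{I} into a local Sobolev inequality. Put $\Sy=\pi_k\Sy_\psi$. If $F\in T^{2,2}$ takes its values in $\E$, then $\Sy F\in\V$. So \eqref{I} and \eqref{synth} give, for such $F$,
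\begin{equation}\label{Syp}
\|\Sy F\|_{p_1}\lesssim\|F\|_{T^{2,p_1}}.
\end{equation}

\begin{Lem}\label{sob}
Assume \eqref{I}. Let $\sigma=\kappa_0(\frac12-\frac1{p_1})$ and $h(z)=|z|^\sigma+|z|^\kappa$. For every $f\in\V$ and every ball $B$ of radius $r$,
$$\|f\|_{L^{p_1}(B)}\lesssim|B|^{\frac1{p_1}-\frac12}\|h(rD)f\|_2.$$
\end{Lem}

\begin{proof}
Let $B=B(x_0,r)$ and $F_t=\one_{B(x_0,r+t)}\psi(tD)f$. By finite propagation, $f=\Sy F$ on $B$. For $y\in B(x_0,r+t)$, \eqref{vol} gives
$$V(y,t)^{\frac2{p_1}-1}\lesssim|B|^{\frac2{p_1}-1}\big((r/t)^{2\sigma}+(r/t)^{2\kappa}\big).$$
Moreover, $\int_0^\infty(r/t)^{2a}\|\psi(tD)f\|_2^2\frac{dt}t=C_a\|(r|D|)^af\|_2^2$ for $0<a\leq\kappa$. The lemma follows from \eqref{Syp} and \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
Put
$$a=\|u\|_{L^2(M\setminus2B)},\qquad b=\|(1+r|D|)^{-N}u\|_2.$$

\step{1}{estimate of $a$.}
We claim that, for every $\eps>0$,
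\begin{equation}\label{ext}
a\leq\eps b+C_\eps|B|^{\frac12-\frac1q}\|u\|_q.
\end{equation}
Let $\Theta(z)=\int_{|z|}^\infty\varphi$, a rapidly decreasing function. We have
$$u-\Theta(tD)u=\int_0^t|D|\varphi(sD)u\,ds=\int_0^t\pi_kD\varphi(sD)\omega\,ds,$$
and this form is supported within distance $t/8$ of $B$. So, for $j\geq1$, $u=\Theta(2^jrD)u$ on the annulus $C_j=2^{j+1}B\setminus2^jB$. We interpolate $L^2$ between $L^{p_1}$ and $L^q$, and apply Lemma \ref{sob} on $2^{j+1}B$:
\begin{align*}
\|u\|_{L^2(C_j)}&\leq\eps|2^jB|^{\frac12-\frac1{p_1}}\|u\|_{L^{p_1}(C_j)}+C_\eps|2^jB|^{\frac12-\frac1q}\|u\|_q\\
&\leq C\eps\|(h\Theta)(2^jrD)u\|_2+C_\eps|2^jB|^{\frac12-\frac1q}\|u\|_q.
\end{align*}
Since $\sigma>0$, we have $\sum_{j\geq1}|(h\Theta)(2^jz)|^2\lesssim(1+|z|)^{-2N}$. Since $q<2$, \eqref{vol} gives $\sum_{j\geq1}|2^jB|^{1-\frac2q}\lesssim|B|^{1-\frac2q}$. Squaring and summing proves \eqref{ext}.

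\step{2}{analytic continuation.}
Let $v=\varphi(rD)u$ and $E=M\setminus4B$. Note that $\|v\|_2+\|h(rD)v\|_2\lesssim b$. For real $\tau$, the identity $\sin(\tau|z|)\sgn z=\sin(\tau z)$ gives
$$e^{i\tau|D|}v=\cos(\tau D)\varphi(rD)u+i\pi_k\sin(\tau D)\varphi(rD)\omega.$$
Suppose that $|\tau|\leq r$. The second term is then supported in $3B$. On $E$, the first term depends only on the restriction of $u$ to $M\setminus2B$. Therefore
$$\|\one_Ee^{i\tau|D|}v\|_2\lesssim a,\qquad|\tau|\leq r.$$
The $L^2$-valued function $z\mapsto\one_Ee^{iz|D|}v$ is holomorphic in the upper half-plane, continuous up to the real axis, and bounded by $Cb$. By the two-constants theorem at the point $iLr$, for every $L>0$,
\begin{equation}\label{two}
\|\one_Ee^{-Lr|D|}v\|_2\lesssim a^\gamma b^{1-\gamma},\qquad\gamma=\frac2\pi\arctan\frac1L.
\end{equation}

\step{3}{low frequencies cannot stay inside $4B$.}
Let $f=e^{-Lr|D|}v\in\V$. By H\"older's inequality and Lemma \ref{sob}, $\|f\|_{L^2(4B)}\leq C_1\|h(rD)f\|_2$, with $C_1$ independent of $L$. Let $\mu$ be the spectral measure of $r|D|$ associated with $v$. Then
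$$\int_0^\infty\big(1-C_1^2h(\xi)^2\big)e^{-2L\xi}\,d\mu(\xi)\leq\|\one_Ef\|_2^2.$$
Choose $c_0\in(0,1)$ such that $C_1^2h(2c_0)^2\leq\frac12$. The integrand is at least $\frac12e^{-2Lc_0}$ on $[0,c_0]$, non-negative on $[c_0,2c_0]$, and at least $-C_1^2h(\xi)^2e^{-4Lc_0}$ elsewhere. With \eqref{two}, this gives
$$\mu([0,c_0])\lesssim e^{-2Lc_0}b^2+e^{2Lc_0}a^{2\gamma}b^{2-2\gamma}.$$
As $\varphi>0$ on $[-1,1]$, we have $\|P_{r/c_0}u\|_2^2\lesssim\mu([0,c_0])$. Taking $L$ large and using Young's inequality, we get $\|P_{r/c_0}u\|_2\leq\frac\eps2b+C_\eps a$. It remains to apply \eqref{ext} with $\eps/(2C_\eps)$ in place of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{Hardy}}

For $u\in L^2$ and $a\in\{1,2\}$, consider the maximal function
$$\N_au(x)=\sup_{t>0}\Big[\Big(\fint_{B(x,4t)}|\Phi(tD)u|^a\Big)^{1/a}+\|\psi(tD)u\|_{x,t}\Big].$$
We shall prove two propositions.

\begin{Pro}\label{cotlar}
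Under the assumptions of Theorem \ref{single}, for $\omega\in L^2(\E)$,
\begin{equation}\label{sharp}
\sup_{t>0}\|\psi(tD)T\omega\|_{x,t}\lesssim\M_q\omega(x),
\end{equation}
and $\N_1(T\omega)\lesssim\M(T\omega)+\M_q\omega$.
\end{Pro}

\begin{Pro}\label{square}
Let $1<s<2$ and $u\in\V$. Then $\|u\|_{H^s}\lesssim\|\N_2u\|_s$. If \eqref{I} holds, then $\|u\|_{H^s}\lesssim\|\N_1u\|_s$.
\end{Pro}

The estimate by $\N_2$ is of the classical Fefferman--Stein type, and is only needed in Section 6. What matters here is that, under \eqref{I}, the $L^1$ averages of $\Phi(tD)u$ suffice.

\begin{proof}[Proof of Theorem \ref{Hardy}]
By interpolation, $T$ is bounded on $L^s$. So are $\M$ and $\M_q$, since $s>q$. Hence $\|T\omega\|_{H^s}\lesssim\|\N_1(T\omega)\|_s\lesssim\|\omega\|_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cotlar}]
The operator
$$K_\tau=\tau|D|\varphi(\tau D)T=\pi_k\,\tau D\varphi(\tau D)$$
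on $L^2(\E)$ has propagation at most $\tau/8$. For $\tau\leq t$ we have $|\tau z\varphi(\tau z)|\lesssim(t/\tau)^N(1+t|z|)^{-N}$. By Theorem \ref{single} and Lemma \ref{sum},
\begin{equation}\label{Ktau}
\|K_\tau\omega\|_{x,t}\lesssim(t/\tau)^N\M_q\omega(x),\qquad0<\tau\leq t.
\end{equation}
Let $\zeta(z)=c\sgn(z)z^{10\kappa}\varphi(z)$, so that $\psi(\tau D)T=\zeta(\tau D)K_\tau$. Lemma \ref{weight} applies to $\zeta$ and to $\psi\zeta$. Taking $\tau=t$ gives \eqref{sharp}.

Now let $B=B(x,4t)$, $\omega_0=\one_{2B}\omega$ and $\omega_1=\omega-\omega_0$. By \eqref{Phi},
$$\Phi(tD)T\omega=T\omega-T\omega_0+\Phi(tD)T\omega_0-\int_0^t(\psi\zeta)(\tau D)K_\tau\omega_1\frac{d\tau}\tau.$$
We estimate the $L^1$ average over $B$ of each term. For the first it is at most $\M(T\omega)(x)$. For the second and third it is $\lesssim|B|^{-1/q}\|\omega_0\|_q\lesssim\M_q\omega(x)$, by the $L^q$ bound on $T$ and by Theorem \ref{single} respectively. For the last, note that $K_\tau\omega_1$ vanishes on $B(x,7t)$, and that $w_{B,\tau}\lesssim(\tau/t)^Aw_{x,t}$ outside this ball. By Lemma \ref{weight} and \eqref{Ktau},
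\begin{align*}
|B|^{-1/2}\|(\psi\zeta)(\tau D)K_\tau\omega_1\|_{L^2(B)}&\lesssim|B|^{-1/2}\|w_{B,\tau}K_\tau\omega_1\|_2\\
&\lesssim(\tau/t)^{A-N}\M_q\omega(x).
\end{align*}
Since $A>N$, this is integrable for $d\tau/\tau$ on $(0,t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
Let $a=2$, or let $a=1$ and assume \eqref{I}. Put
$$G_t=\psi(tD)u,\qquad U_t=\Phi(tD)u,\qquad g=\N_au,\qquad\Sigma=\A_3G+g.$$
We may assume that $g\in L^s$. The averages $\fint_{B(\cdot,4t)}|U_t|$ tend to $|u|$ in $L^2$ as $t\to0$, so $|u|\leq g$ almost everywhere. We shall prove that, for every $\lambda>0$,
\begin{equation}\label{level}
\int_{\{\Sigma\leq\lambda\}}\Sigma^2\lesssim\int_{\{\Sigma\leq\lambda\}}g^2+\lambda\int_{\{\Sigma>\lambda\}}g.
\end{equation}

This implies the proposition. Indeed, for $\lambda_0>0$, the quantity
$$X=\int\Sigma^2\max(\Sigma,\lambda_0)^{s-2}$$
is finite, because $\A_3G\in L^2$ and $g\in L^s$. Multiplying \eqref{level} by $\lambda^{s-3}$ and integrating over $(\lambda_0,\infty)$ gives
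$$X\lesssim\int g^s+\int_{\{\Sigma>\lambda_0\}}g\,\Sigma^{s-1}\leq\|g\|_s^s+\|g\|_sX^{1/s'}.$$
Hence $X\lesssim\|g\|_s^s$. Letting $\lambda_0\to0$, we get $\|\A_3G\|_s\lesssim\|g\|_s$, and we conclude by \eqref{synth}.

To prove \eqref{level}, let $O=\{\Sigma>\lambda\}$. This set is open, since $\Sigma$ is lower semicontinuous, and it has finite measure. Let $F=M\setminus O$ and $\delta=\varrho(\cdot,F)$. For $z\in M$, let $\bar z$ be a point of $F$ nearest to $z$. Define
$$I=\iint_{\delta(y)<t}|G_t(y)|^2dy\frac{dt}t,\qquad
J=\iint_{t\leq\delta(y)}\Big(\frac t{\delta(y)}\Big)^{10\kappa}|G_t(y)|^2dy\frac{dt}t,$$
and
$$v=\Sy(\one_{\{\delta<t\}}G_t)=\int_0^\infty Y_t\frac{dt}t,\qquad Y_t=\pi_k\psi(tD)(\one_{\{\delta<t\}}G_t).$$
Note that $I<\infty$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_F(\A_3G)^2\lesssim\iint_{\delta(y)<3t}|G_t(y)|^2dy\frac{dt}t\lesssim I+J.
\end{equation}

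\step{1}{$J\lesssim\lambda\int_Og$.}
If $t\leq\delta(y)$ and $z\in B(y,t/2)$, then $\delta(z)\simeq\delta(y)$ and $t\leq2\delta(z)$. Averaging over such $z$ gives
$$J\lesssim\int_O\int_0^{2\delta(z)}\Big(\frac t{\delta(z)}\Big)^{10\kappa}\|G_t\|_{z,t}^2\frac{dt}t\,dz.$$
We have $\|G_t\|_{z,t}\leq g(z)$. Also, by \eqref{move} and $g(\bar z)\leq\lambda$, we have $\|G_t\|_{z,t}\lesssim(\delta(z)/t)^{5\kappa}\lambda$. Multiplying these two bounds proves the claim.

\step{2}{$I\lesssim\|v\|_2^2+J$.}
Write $G_t=\psi(tD)v+\psi(tD)(u-v)$. The first term contributes at most $\int_0^\infty\|\psi(tD)v\|_2^2\frac{dt}t\leq\|v\|_2^2$. Since $u=\Sy G$, we have $u-v=\Sy(\one_{\{\tau\leq\delta\}}G_\tau)$. The operator $\psi(tD)\pi_k\psi(\tau D)$ has propagation at most $(t+\tau)/4$, which is less than the distance from $\{\delta<t\}$ to $\{\delta\geq\max(\tau,2t)\}$. Hence, on $\{\delta<t\}$,
$$\psi(tD)(u-v)=\int_0^{2t}\psi(tD)\pi_k\psi(\tau D)\big(\one_{\{\tau\leq\delta<2t\}}G_\tau\big)\frac{d\tau}\tau.$$
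The factor $(\tau D)^{10\kappa}$ of $\psi(\tau D)$ commutes with $\pi_k$. So the operator in the integral has norm $\lesssim(\tau/t)^{10\kappa}$ on $L^2$. By the Cauchy--Schwarz inequality,
$$\int_{\{\delta<t\}}|\psi(tD)(u-v)|^2\lesssim\int_0^{2t}\Big(\frac\tau t\Big)^{10\kappa}\int_{\{\tau\leq\delta<2t\}}|G_\tau|^2\,dy\frac{d\tau}\tau.$$
The integral of the right-hand side for $dt/t$ is $\lesssim J$.

\step{3}{$v=u$ on $F$, and $\int_O|v|^a\lesssim\lambda^{a-1}\int_Og$.}
By finite propagation, $Y_t=\psi(tD)^2u$ on $\{2\delta\leq t\}$, and $Y_t=0$ on $\{2t\leq\delta\}$. In particular $v=u$ almost everywhere on $F$. Also, for each $\tau>0$ and almost every $y$ with $0<2\delta(y)\leq\tau$,
$$v(y)=U_\tau(y)+\int_{\delta(y)/2}^\tau Y_t(y)\frac{dt}t.$$
We average over $\tau\in[2\delta(y),4\delta(y)]$ and integrate over $O$:
\begin{align*}
\int_O|v|^a&\lesssim\int_0^\infty\int_{\{t/4\leq\delta\leq2t\}}(|U_t|^a+|Y_t|^a)\,dy\frac{dt}t\\
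&\lesssim\int_0^\infty\int_{\{t/8\leq\delta(z)\leq3t\}}\Big(\fint_{B(z,t/8)}|U_t|^a+|Y_t|^a\Big)dz\frac{dt}t.
\end{align*}
In the last integral, $\|Y_t\|_{L^2(B(z,t/8))}\lesssim\|G_t\|_{L^2(B(z,t/2))}$, and $B(z,t/2)$ is contained in both $B(z,4t)$ and $B(\bar z,4t)$. The inner average is therefore $\lesssim\min(g(z),\lambda)^a\leq\lambda^{a-1}g(z)$. This proves the claim.

\step{4}{$I\lesssim\int_Fg^2+\lambda\int_Og$.}
For $a=2$ this follows at once from Steps 1--3 and $|u|\leq g$. Let $a=1$. If $y\in B(x,t)$ and $\delta(y)<t$, then $\delta(x)<2t$ and $y\in B(\bar x,3t)$. Thus, for every $x\in M$,
$$\A(\one_{\{\delta<t\}}G_t)(x)\lesssim\A_3G(\bar x)\leq\lambda.$$
The forms $G_t$ take their values in $\E$, so \eqref{Syp} gives $\|v\|_{p_1}^{p_1}\lesssim\lambda^{p_1-2}I$. For every $\eps>0$ we have $|v|^2\leq\eps\lambda^{2-p_1}|v|^{p_1}+C_\eps\lambda|v|$. By Step 3,
$$\|v\|_2^2\leq\int_Fg^2+C\eps I+C_\eps'\lambda\int_Og.$$
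We insert this in Step 2, use Step 1, and absorb $I$ by taking $\eps$ small.

\medskip
Steps 1 and 4, together with \eqref{fub}, prove \eqref{level}.
\end{proof}

\section{Proof of Theorem \ref{nash}}

For $2\leq p<\infty$, consider the inequality
\begin{equation}\label{Sp}\tag{$S_p$}
\|f\|_{L^p(B)}\leq C|B|^{\frac1p-\frac12}\|(1+r|D|)^Nf\|_2,
\end{equation}
for all $f\in L^2(\Lambda^k)$ and all balls $B$, of radius $r$. It is trivial for $p=2$, and it becomes stronger as $p$ increases. Its dual form is
\begin{equation}\label{Sdual}
\|(1+r|D|)^{-N}\omega\|_2\leq C|B|^{\frac12-\frac1{p'}}\|\omega\|_{p'}
\end{equation}
for $k$-forms $\omega$ supported in $B$. By Lemma \ref{cover}(ii), it suffices to check \eqref{Sdual} with $P_r$ in place of $(1+r|D|)^{-N}$. Equivalently, it suffices to check \eqref{Sp} when $f=P_rf$.

\begin{Lem}\label{chain}
Let $2<p<\infty$.
\begin{enumerate}
\item[(i)] If $H^p=L^p$ or $H^{p'}=L^{p'}$ on $L^2(\Lambda^k)$, then \eqref{Sp} holds.
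\item[(ii)] \eqref{Sp} implies $H^s=L^s$ on $L^2(\Lambda^k)$ for all $s\in(p',p)$.
\item[(iii)] \eqref{Sp} implies \eqref{Nk} for every quasi-isometric metric.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{improve}
Let $2\leq p<\infty$. If \eqref{Nk} and \eqref{Sp} hold, then $(S_{\tilde p})$ holds for some $\tilde p>p$.
\end{Lem}

Statements like Lemma \ref{chain}(ii) are well known for elliptic operators; see for instance \cite{HMM}.

\begin{proof}[Proof of Theorem \ref{nash}]
If \eqref{Nk} holds, then by Lemma \ref{improve} the exponents for which \eqref{Sp} holds form an interval $[2,p_*)$ with $p_*>2$. Parts (a) and (b) now follow from Lemma \ref{chain}.

For (c), suppose first that the three equalities hold. By (a), we have \eqref{Nk}, and $H^{p'}=L^{p'}$ on $L^2(\Lambda^k)$. So, for a $k$-form $f$,
$$\|Rf\|_{p'}\lesssim\|Rf\|_{H^{p'}}\simeq\|f\|_{H^{p'}}\simeq\|f\|_{p'}.$$
The bound on $L^p$ is obtained as in the first lines of the proof of Corollary \ref{main2}.

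Conversely, assume \eqref{Nk} and the two bounds, and put $q=p'$. We use the third case of the table. By (a), $\V=L^2(\Lambda^k)$ and \eqref{I} holds, and $T$ is bounded on $L^q$. Let $f$ be a $k$-form supported in $B=B(x_0,r)$, and let $\omega=Rf$. Then $f=T\omega$ and $\|\omega\|_q\lesssim\|f\|_q$. For $t\geq r$, the form $\psi(tD)f$ is supported in $B(x_0,2t)$. By \eqref{sharp} and the weak type $(1,1)$ of $\M$,
$$\|\psi(tD)f\|_2\lesssim V(x_0,t)^{1/2}\inf_{B(x_0,t)}\M_q\omega\lesssim V(x_0,t)^{\frac12-\frac1q}\|f\|_q.$$
Since $f\in H^2$ and $\Phi>0$, we get from \eqref{vol}
$$\|P_rf\|_2^2\lesssim\langle\Phi(rD)f,f\rangle=\int_r^\infty\|\psi(tD)f\|_2^2\frac{dt}t\lesssim|B|^{1-\frac2q}\|f\|_q^2.$$
Thus \eqref{Sp} holds, so $p<p_*$ and $H^p=L^p$ on $L^2(\Lambda^k)$. Finally, any $\alpha\in\W$ is of the form $Rf$ with $f$ of degree $k$, and $\|\alpha\|_p\lesssim\|f\|_p\simeq\|f\|_{H^p}\simeq\|\alpha\|_{H^p}$.
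\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
(i) In both cases $L^2(\Lambda^k)=H^2_k$. By \eqref{pair} and (H2), equality for $p'$ implies equality for $p$. Now apply Lemma \ref{sob} with $\V=H^2_k$ and $p_1=p$.

(ii) Applying \eqref{Sp} to an $L^2$ harmonic form and letting $r\to\infty$ shows that $L^2(\Lambda^k)=H^2_k$. By \eqref{Sdual}, Lemma \ref{sum} applies to $\Phi(tD)$ and $\psi(tD)$, with $q=p'$. Hence $\N_2u\lesssim\M_{p'}u$, and Proposition \ref{square} gives $\|u\|_{H^s}\lesssim\|u\|_s$ for $s\in(p',2)$. With (H2) and \eqref{pair}, this gives equality for $s$ and $s'$. The case $s=2$ is the spectral theorem.

(iii) Let $\tilde d^\star$ and $\langle\cdot,\cdot\rangle_\sim$ be the codifferential and the scalar product of a quasi-isometric metric. Its $L^p$ norms and volumes of balls are comparable to the original ones. Let $\chi(z)=(1-\Phi(z))/z^2$, and note that $z\chi(z)$ is bounded. For $\omega\in C_0^\infty(\Lambda^k)$,
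$$\omega=\Phi(rD)\omega+d\alpha+\beta,\qquad\alpha=r^2\chi(rD)d^\star\omega,\quad\beta=r^2d^\star\chi(rD)d\omega,$$
with $\|\alpha\|_2\lesssim r\|\omega\|_2$ and $\|\beta\|_2\lesssim r\|d\omega\|_2$. Pair this identity with $\omega$ in the new metric. Since $\langle\omega,d\alpha\rangle_\sim=\langle\tilde d^\star\omega,\alpha\rangle_\sim$, we obtain
$$\|\omega\|_2\lesssim\|\Phi(rD)\omega\|_2+r\|\tilde d^\star\omega\|_2+r\|d\omega\|_2.$$
By Lemma \ref{sum} and H\"older's inequality, with $\theta=\frac2{p'}-1\in(0,1)$,
$$\|\Phi(rD)\omega\|_2\lesssim\|V_r^{\frac12-\frac1{p'}}\omega\|_{p'}\leq\|V_r^{-1/2}\omega\|_1^\theta\|\omega\|_2^{1-\theta}.$$
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{improve}]
Let $B=B(x_0,r)$, let $f=P_rf$ be a $k$-form, and let $t\leq r$. There are fixed functions $\chi_1,\chi_2\in C_0^\infty(\R)$, with $\chi_1$ even, such that $f=\Phi(tD)\chi_1(tD)f$ and $tDf=\chi_2(tD)f$. On $B(x,t)$ we have $f=\Phi(tD)(\one_{B(x,2t)}\chi_1(tD)f)$. So \eqref{Sp} and Lemma \ref{weight} give
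$$\Big(\fint_{B(x,t)}|f|^p\Big)^{1/p}\lesssim\|f\|_{x,t},\qquad\|tDf\|_{x,t}\lesssim\|f\|_{x,t}.$$
Since $|dw_{x,t}|\leq Aw_{x,t}/t$, it follows that $t\|D(w_{x,t}f)\|_2\lesssim\|w_{x,t}f\|_2$. Apply \eqref{Nk} to $w_{x,t}f$ at scale $\eps t$. If $\eps$ is a small enough constant, the term containing $D$ is absorbed, and \eqref{vol} gives
$$\|f\|_{x,t}\lesssim\frac1{V(x,t)}\int_M\Big(1+\frac{\varrho(x,y)}t\Big)^{-3\kappa}|f(y)|\,dy.$$

Put $\varpi=(1+\varrho(x_0,\cdot)/r)^{-\kappa}$, $F=\varpi|f|$ and $H(y)=\varpi(y)\|f\|_{y,r}$. For $t\leq r$ we have $\varpi(x)\leq(1+\varrho(x,y)/t)^\kappa\varpi(y)$, so the preceding inequalities yield
$$\Big(\fint_{B(x,t)}F^p\Big)^{1/p}\lesssim\M F(x).$$
They also yield $\fint_{B(y,r)}F^p\lesssim H(y)^p$. Hence, for $t>r$, we have $\int_{B(x,t)}F^p\lesssim\int_{B(x,2t)}H^p$. Altogether,
$$\M_pF\lesssim\M F+\M_pH,\qquad\|F\|_p\lesssim\|H\|_p.$$
By \eqref{vol}, $\|H\|_2\lesssim\|f\|_2$ and $\|H\|_\infty\lesssim|B|^{-1/2}\|f\|_2$. In particular $F\in L^p$. Lemma \ref{gehring} below provides $\tilde p>p$, independent of $f$ and $B$, such that
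$$\|f\|_{L^{\tilde p}(B)}\lesssim\|F\|_{\tilde p}\lesssim\|H\|_{\tilde p}\lesssim|B|^{\frac1{\tilde p}-\frac12}\|f\|_2.$$
As noted above, this is enough for $(S_{\tilde p})$.
\end{proof}

\section{Appendix}

We first prove the version of Gehring's lemma used above. The argument is the usual one \cite{Ge,Iw}.

\begin{Lem}\label{gehring}
Let $1<p<\infty$, and let $F,H\geq0$ satisfy $F\in L^p$ and $\M_pF\leq C_0(\M F+\M_pH)$. There are $\tilde p>p$ and $C$, depending only on $p$, $C_0$ and the doubling constant, such that $\|F\|_{\tilde p}\leq C\|H\|_{\tilde p}$.
\end{Lem}

\begin{proof}
The open set $\{\M_pF>\lambda\}$ has finite measure and contains almost all of $\{F>\lambda\}$. On each ball of a Whitney covering of it, the average of $F^p$ is $\lesssim\lambda^p$. Using the hypothesis and the weak type $(1,1)$ of $\M$, we get, for some $c>0$,
$$\int_{\{F>\lambda\}}F^p\lesssim\lambda^p|\{\M_pF>\lambda\}|\lesssim\lambda^{p-1}\int_{\{F>c\lambda\}}F+\lambda^p|\{\M_pH>c\lambda\}|.$$
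Multiply by $\eps\lambda^{\eps-1}$, where $0<\eps\leq1$, and integrate over $(0,L)$:
$$\int F^p\min(F,L)^\eps\leq C\eps\int F^p\min(F,L)^\eps+C\|\M_pH\|_{p+\eps}^{p+\eps},$$
with $C$ independent of $\eps$ and $L$. The left-hand side is finite. Choose $\eps$ with $C\eps\leq\frac12$, let $L\to\infty$, and take $\tilde p=p+\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heis}]
The manifold is $\R^3$, with orthonormal frame
$$X=\partial_x-\tfrac y2\partial_z,\qquad Y=\partial_y+\tfrac x2\partial_z,\qquad Z=[X,Y]=\partial_z.$$
The dual coframe is $dx,dy,\vartheta$, with $d\vartheta=-dx\wedge dy$. Doubling, the Poincar\'e inequalities, and the estimate $V(\cdot,r)\simeq r^4$ for $r\geq1$ are classical \cite{SC}. M\"uller, Peloso and Ricci \cite{MPR} proved that $d\Delta_k^{-1/2}$ is bounded on $L^p$ for all $k$ and all $1<p<\infty$. By duality, so is $R$.

There is no non-zero $L^2$ harmonic $1$-form $\alpha$, by an argument of Hitchin \cite{Hi}. Indeed, the flow $\phi_s$ of $Z$ consists of isometries. The form $\phi_s^*\alpha-\alpha=d\int_0^s\phi_\tau^*(\iota_Z\alpha)\,d\tau$ is harmonic and lies in $\mathcal R(d)$, so it vanishes. Thus $|\alpha|$ does not depend on $z$, and $\alpha=0$.

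Suppose that $H^p=L^p$ on $H^2_{2,d}$ for some $p>2$. By Corollary \ref{main2}, equality then holds on $H^2_{1,d^\star}$ for all $p>2$. By $(N_0)$, Theorem \ref{nash}(a) and Corollary \ref{main2}, it also holds on $H^2_{1,d}$. So it holds on $L^2(\Lambda^1)$, and $(N_1)$ is satisfied.

We disprove $(N_1)$ with test forms suggested by Rumin's complex \cite{Ru}. For $\alpha=a\,dx+b\,dy+c\,\vartheta$, we have $d^\star\alpha=-(Xa+Yb+Zc)$ and
$$d\alpha=(Xb-Ya-c)\,dx\wedge dy+(Xc-Za)\,dx\wedge\vartheta+(Yc-Zb)\,dy\wedge\vartheta.$$
Fix a non-zero $f\in C_0^\infty(\R^3)$, and put $a_1=(YX-Z)f$ and $b_1=-X^2f\neq0$. Then $Xa_1+Yb_1=0$. For $\ell\geq1$, let $a$ and $b$ be the compositions of $a_1$ and $b_1$ with $(x,y,z)\mapsto(x/\ell,y/\ell,z/\ell^2)$, and let $c=Xb-Ya$. We still have $Xa+Yb=0$, and the $dx\wedge dy$ component of $d\alpha$ vanishes. Hence $|D\alpha|\lesssim\ell^{-2}$. The support of $\alpha$ has measure $\lesssim\ell^4$, so
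$$\|\alpha\|_2\simeq\ell^2,\qquad\|\alpha\|_1\lesssim\ell^4,\qquad\|D\alpha\|_2\lesssim1.$$
With $r=\ell^{3/2}$, $(N_1)$ would give $\ell^2\lesssim\ell^{3/2}+\ell$, which is false for large $\ell$.
\end{proof}

\end{document}
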